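\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\T}{\partial\mathbb{D}}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title[THE OPTIMAL ZERO-FREE RADIUS]{The Optimal Zero-Free Radius for Consecutive Paraorthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure with infinite support on the unit circle, and let $h_n$ be its paraorthogonal polynomials with a common zero $\lambda$. Wong showed that if a point $z_0$ of the circle is at distance $\delta>0$ from the support, then one of $h_n$, $h_{n+1}$ has no zero other than $\lambda$ within distance $\delta^3/(8+\delta^2)$ of $z_0$. We find, for every $\delta$, the largest radius for which this is true. We also find the largest radius when the distance from $\lambda$ to the support is given.

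We then solve the underlying extremal problem for an arbitrary support. For every infinite closed set $E$ and every $n\geq 2$, we determine all pairs of points off $E$ that can be a zero of $h_n$ and a zero of $h_{n+1}$ for a measure with support $E$. We also obtain the optimal radius near isolated points of the support, which does not depend on their masses, and a larger radius for polynomials of the second kind.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a probability measure on $\T=\{z:|z|=1\}$ whose support $E$ is infinite. Denote its orthonormal polynomials by $\vp_n(z)=\kappa_nz^n+\cdots$, with $\kappa_n>0$, and put
\begin{equation}
\vp_n^*(z)=z^n\ol{\vp_n(1/\ol z)},\qquad K_n(z,w)=\sum_{j=0}^n\vp_j(z)\ol{\vp_j(w)}\,.
\end{equation}
The zeros of $\vp_n$ lie in the open unit disk. A \emph{paraorthogonal polynomial} \cite{jones} of degree $n+1$ is a nonzero multiple of $z\vp_n-\ol\beta\vp_n^*$ with $\beta\in\T$. For fixed $\lambda\in\T$, the polynomials
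\begin{equation}
h_n(z)=(1-\ol\lambda z)K_{n-1}(z,\lambda),\qquad n\geq1,
\end{equation}
are paraorthogonal, and all of them vanish at $\lambda$.

A zero of $h_n$ may fall in a gap of $E$. However, Cantero, Moral and Vel\'azquez \cite{cmv1}, in settling a conjecture of Golinskii \cite{golinskii}, showed that no point off $E\cup\{\lambda\}$ attracts zeros of $h_n$ and $h_{n+1}$ simultaneously. Wong \cite{wong} gave explicit estimates, modelled on those of Denisov and Simon \cite{ds} for the real line. We write $B(z_0,\rho)$ for the open disk with center $z_0$ and radius $\rho$.

\begin{theorem}[Wong]\label{wong1}
Let $z_0\in\T\setminus\{\lambda\}$, $\delta=\dist(z_0,E)>0$ and $L=\dist(\lambda,E)$. For each $n$, one of $h_n$, $h_{n+1}$ has no zero other than $\lambda$ in $B(z_0,\rho)$, where $\rho$ is either of the numbers
\begin{equation}\label{wongradii}
\frac{\delta^3}{8+\delta^2}\,,\qquad \frac{\delta^2L}{8+\delta L}\,.
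\end{equation}
\end{theorem}

\begin{theorem}[Wong]\label{wong2}
Let $z_0$ be an isolated point of $E$. Let $\nu$ be the measure whose Verblunsky coefficients are the negatives of those of $\mu$, and let $\tilde\delta=\dist(z_0,\supp\nu)$. For each $n$, one of $h_n$, $h_{n+1}$ has at most one zero in $B(z_0,\tilde\rho)$, where
\begin{equation}\label{wongtilde}
\tilde\rho=\frac{\tilde\delta^2|z_0-\lambda|}{8+\tilde\delta|z_0-\lambda|}\,.
\end{equation}
\end{theorem}

To our knowledge these radii have not been improved since. Later work on the zeros treats, among other things, interlacing \cite{cp}, the zeros closest to $\lambda$ \cite{mrv}, and inverse problems in which the support is not prescribed \cite{cg}.

In this paper we find the optimal radii (Theorems \ref{thm1}, \ref{thm2} and \ref{thm4}). For example, if $\delta=2\sin(\Delta/2)$, the first radius in \eqref{wongradii} can be replaced by $2\sin(r/2)$, where $r\in(0,\Delta)$ solves
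\begin{equation}
\sin\frac{\Delta-3r}{4}=\cos\Delta\,\sin\frac{\Delta+r}{4}\,,
\end{equation}
and by nothing larger. Theorem \ref{thm3} goes further: for a given support, it says exactly where a zero of $h_n$ and a zero of $h_{n+1}$ can lie off that support. Theorem \ref{thm5} covers arbitrary paraorthogonal polynomials of consecutive degrees.

The proofs use the Szeg\H o quadrature formula at the zeros of $h_{n+1}$ in place of the norm estimates of \cite{ds,wong}. A zero of $h_n$ gives a linear equation for certain positive weights, and a gap gives a linear inequality for the same weights. Comparing the two singles out two nodes, and measures concentrated near three points show that nothing is lost. For background, see \cite{simon}.

\section{Properties of Paraorthogonal Polynomials}\label{propsec}

We collect the standard facts that we need. Throughout the paper
\begin{equation}
S(x)=\sin(x/2)\,.
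\end{equation}
In formulas involving angles, and in all proofs, we rotate so that $\lambda=1$, and we identify $\theta\in[0,2\pi)$ with $e^{i\theta}$. The reflection $\theta\mapsto2\pi-\theta$ of the measure reflects the zeros.
\medskip

\emph{1. Zeros and gaps.}\quad The zeros of a paraorthogonal polynomial are simple and lie on $\T$, and every open arc whose endpoints are two of its zeros meets $E$ \cite{cmv,golinskii}. Since $h_n(\lambda)=0$, an open arc that contains $\lambda$ and at most $k$ points of $E\setminus\{\lambda\}$ contains at most $k$ zeros of $h_n$ other than $\lambda$.
\medskip

\emph{2. Quadrature.}\quad Let $Q$ be paraorthogonal of degree $n+1$, with zeros $\zeta_j=e^{it_j}$, $0\leq j\leq n$, and let $w_j=1/K_n(\zeta_j,\zeta_j)$. By \cite{jones},
\begin{equation}\label{quad}
\int T\,d\mu=\sum_{j=0}^nw_jT(t_j)
\end{equation}
for every trigonometric polynomial $T$ of degree at most $n$. Moreover, $Q$ is a multiple of $(z-\zeta_j)K_n(z,\zeta_j)$; see \cite[Section 2]{wong}. If the leading coefficient of $Q$ is $C\kappa_n$, the multiplier is $C/\ol{\vp_n(\zeta_j)}$. Therefore
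\begin{equation}\label{deriv}
Q'(\zeta_j)=\frac{C}{w_j\ol{\vp_n(\zeta_j)}}\,,\qquad |Q'(\zeta_j)|^2=\frac{|C|^2}{w_jv_j}\,,
\end{equation}
where $v_j=w_j|\vp_n(\zeta_j)|^2>0$.
\medskip

\emph{3. Pairs.}\quad We call two paraorthogonal polynomials $P$, $Q$ of degrees $n$, $n+1$ a \emph{$\lambda$-pair} if
\begin{equation}\label{pair}
Q(z)-P(z)=C(z-\lambda)\vp_n(z),\qquad C\neq0\,.
\end{equation}
By their definition, $h_n$ and $h_{n+1}$ form a $\lambda$-pair. The members of a $\lambda$-pair have no common zero other than $\lambda$. With $\lambda=1$, formulas \eqref{deriv} and \eqref{pair} show that the residue of $P/Q$ at $\zeta_j$ is $v_j(1-\zeta_j)$. Hence
\begin{equation}\label{partial}
\frac{P(e^{is})}{Q(e^{is})}=e^{-is/2}\sum_{t_j\neq0}\frac{u_j}{S(t_j-s)}\,,\qquad u_j=v_jS(t_j)>0\,.
\end{equation}
\medskip

\emph{4. Interlacing.}\quad Between two consecutive $t_j$ in $(0,2\pi)$, the sum in \eqref{partial} goes from $-\infty$ to $+\infty$. Counting zeros, we see that each such interval contains exactly one zero of $P$, and that $P$ has no other zeros in $(0,2\pi)$. This is the interlacing theorem of \cite{cmv,golinskii,simon1}.
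\medskip

\emph{5. Extremal property.}\quad Let $\mu$ be any finite positive measure on $\T$ with more than $N$ points in its support. The polynomial
\begin{equation}
p_N(z;\mu)=K_N(z,1)/K_N(1,1)
\end{equation}
is the unique minimizer of $\int|f|^2d\mu$ among polynomials with $\deg f\leq N$ and $f(1)=1$. Its zeros are the zeros of $h_{N+1}$ other than $1$. It depends continuously on the moments of $\mu$ and does not change when $\mu$ is multiplied by a constant. Since $z^N\ol{p_N(1/\ol z)}$ is also a minimizer, the function
\begin{equation}
\hat p_N(\theta;\mu)=e^{-iN\theta/2}p_N(e^{i\theta};\mu)
\end{equation}
is real. Among the competing polynomials, $p_N$ is characterized by orthogonality to $(z-1)z^l$, $0\leq l<N$, that is, by
\begin{equation}\label{orth}
\int\hat p_N(\theta)S(\theta)e^{i((N-1)/2-l)\theta}\,d\mu(\theta)=0,\qquad 0\leq l<N\,.
\end{equation}

\section{The Radius $R$ and Admissible Pairs}

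The following lemma defines the function that gives all our radii.

\begin{lemma}\label{radiuslemma}
Let $0<\Delta<\pi$, $\delta=2S(\Delta)$ and $0<\Theta<2\pi-\Delta$. The equation
\begin{equation}\label{rootequation}
\sin\frac{\Theta-3r}{4}=\cos\Delta\,\sin\frac{\Theta+r}{4}
\end{equation}
has exactly one root $r_*=r_*(\Delta,\Theta)$ in $(0,\min(\Delta,\Theta))$. The number
\begin{equation}
R(\Delta,\Theta)=2\sin(r_*/2)
\end{equation}
is continuous and increasing in $\Theta$, and $\delta^2\Theta/8<R(\Delta,\Theta)<\delta$. For $\Theta\leq\pi$,
\begin{equation}\label{Rbounds}
\frac{\delta^2}{2}\tan\frac\Theta4\leq R(\Delta,\Theta)\leq\bigl(1+O(\delta^2)\bigr)\frac{\delta^2}{2}\tan\frac\Theta4\,.
\end{equation}
\end{lemma}

\begin{proof}
For $0\leq r\leq\min(\Theta,2\pi-\Theta)$, put $\xi=(\Theta+r)/4$, $\chi=(\Theta-3r)/4$ and
\begin{equation}\label{Gdef}
G(r)=\frac{\sin\chi}{\sin\xi}=\cos r-\sin r\cot\xi\,.
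\end{equation}
In the interior of this interval $|\chi|<\xi<\pi/2$, so
\[
4G'(r)\sin^2\xi=-2\cos\chi\sin\xi-\sin(\xi+\chi)<0\,.
\]
We have $G(0)=1$. At the right endpoint, $G=-1$ if $\Theta\leq\pi$, and $G=\cos\Theta<\cos\Delta$ if $\Theta>\pi$. Thus $G=\cos\Delta$ has a unique root $r_*$. By the last expression in \eqref{Gdef}, $G(r)<\cos r$ in the interior, and $G(r)$ increases with $\Theta$. Hence $r_*<\Delta$, and $r_*$ is continuous and increasing in $\Theta$.

Subtracting both sides of \eqref{rootequation} from $\sin\xi$ gives
\[
R=\frac{\delta^2}{2}f(r_*),\qquad f(r)=\frac{\sin\frac{\Theta+r}4}{\cos\frac{\Theta-r}4}\,,\qquad f'(r)=\frac{\cos\frac\Theta2}{4\cos^2\frac{\Theta-r}4}\,.
\]
If $\Theta\leq\pi$, then $\tan(\Theta/4)=f(0)\leq f(r_*)\leq f(\Theta)\leq\Theta/2$. So $r_*=O(\delta^2\Theta)$, and \eqref{Rbounds} follows because $f'\leq1/2$. If $\Theta>\pi$, then $f(r_*)>f(2\pi-\Theta)=1/\sin(\Theta/2)$, and this exceeds $\Theta/4$ because $x\sin x<2$ on $[0,\pi]$. In both cases $R>\delta^2\Theta/8$.
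\end{proof}

Next, let $a<b\leq g$ be real numbers with $b\leq a+2\pi$. Define
\begin{equation}\label{cdef}
\begin{gathered}
D(\theta)=S(\theta-a)S(b-\theta),\qquad c(\theta)=-D(\theta)S(g-\theta),\\
F_s(\theta)=\frac{S(\theta-s)}{c(\theta)}\,.
\end{gathered}
\end{equation}
Put $a'=\max(a,g-2\pi)$ and $g'=\min(g,a+2\pi)$. Except in Section \ref{lastsec}, we shall have $0\leq a$ and $g\leq2\pi$, so that $a'=a$ and $g'=g$. The function $c$ is negative on $(a',b)$, positive on $(b,g')$ and nonpositive on $[g',g)$.

We call a pair $(t,s)$ with $a'<t<s<b$ \emph{admissible} for $(a,b,g)$ if
\begin{equation}\label{admissible}
F_s(y)<F_s(t)\quad\text{for some }y\in(b,g')\,.
\end{equation}

\begin{lemma}\label{admlemma}
\emph{(i)} The pair $(t,s)$ is admissible if and only if
\begin{equation}\label{criterion}
\cos\frac{b-a}{2}\cos\frac{g-s}{2}-\cos\frac{a+b-s-t}{2}\cos\frac{g-t}{2}>2\sqrt{D(s)D(t)}\,.
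\end{equation}

\emph{(ii)} If $(t,s)$ is admissible and $a'<t_1\leq t<s\leq s_1<b$, then $(t_1,s_1)$ is admissible.

\emph{(iii)} Let $\Delta$, $\Theta$ be as in Lemma \ref{radiuslemma}, and let
\[
a=\theta_0-\Delta,\qquad b=\theta_0+\Delta,\qquad g=\theta_0-\Theta+2\pi\,.
\]
For $0<r<\min(\Delta,\Theta)$, the pair $(\theta_0-r,\theta_0+r)$ is admissible if and only if $r>r_*(\Delta,\Theta)$.
\end{lemma}

\begin{proof}
(i) Let $W(y)=S(s-t)c(y)+c(t)S(y-s)$. For $y\in(s,g)$ the second term is negative, so $W(y)>0$ forces $y\in(b,g')$. For such $y$, the inequality $W(y)>0$ is the same as $F_s(y)<F_s(t)$. So the pair is admissible exactly when $W$ is positive somewhere on $(s,g)$.

We can write $W$ as a cubic form in $\cos(y/2)$ and $\sin(y/2)$, and $W(t)=0$. Hence $W(y)/S(y-t)$ is a quadratic form in the two independent linear forms $X=S(g-y)$ and $Y=S(y-s)$. Evaluating it at $y=s$ and $y=g$, we find
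\begin{equation}\label{XY}
S(g-s)\frac{W(y)}{S(y-t)}=AXY-D(s)X^2-D(t)Y^2
\end{equation}
for some constant $A$. Setting $y=b$ and dividing by $S(b-s)$ gives
\begin{align*}
A\,S(g-b)={}&S(s-a)S(g-b)^2\\
&+S(t-a)\bigl[S(b-t)S(b-s)-S(g-t)S(g-s)\bigr]\,.
\end{align*}
The bracket equals $-S(g-b)S(g+b-s-t)$. Therefore
\[
A=S(s-a)S(g-b)-S(t-a)S(g+b-s-t)\,,
\]
where the case $b=g$ follows by continuity. The product-to-sum formulas turn this into the left side of \eqref{criterion}. On $(s,g)$ the functions $X$, $Y$ and $S(y-t)$ are positive, and $X/Y$ takes every positive value. So \eqref{XY} is positive somewhere if and only if $A>2\sqrt{D(s)D(t)}$.

(ii) Let $y$ be as in \eqref{admissible}. The quotient $F_s(y)/F_s(t)$ is a positive constant times $S(y-s)/S(s-t)$, which decreases in $s$. Thus $F_{s_1}(y)<F_{s_1}(t)$.

Write $F=F_{s_1}$ and suppose that $F(t_1)\leq F(y)$. Choose $M$ with $F(y)<M<F(t)$. We have $F(s_1)=0$, and $F\to+\infty$ at both ends of $(b,g')$. Hence $F=M$ has a solution in each of $(t_1,t)$, $(t,s_1)$, $(b,y)$ and $(y,g')$. These four points are distinct modulo $2\pi$. But $S(\theta-s_1)-Mc(\theta)$ is a nonzero cubic form in $\cos(\theta/2)$ and $\sin(\theta/2)$, so it has at most three zeros modulo $2\pi$. Hence $F(t_1)>F(y)$.

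(iii) Here $2D(\theta_0\pm r)=\cos r-\cos\Delta$. In the notation of \eqref{Gdef}, the left side of \eqref{criterion} minus the right side is
\[
\cos\frac{\Theta-r}{2}-\cos\Delta\cos\frac{\Theta+r}{2}-\cos r+\cos\Delta=2\sin^2\xi\,\bigl(\cos\Delta-G(r)\bigr)\,.
\]
Since $G$ is strictly decreasing, this is positive if and only if $r>r_*$.
\end{proof}

\section{Results}

We prove five results. Distances are converted to angles in $[0,\pi]$ by
\begin{equation}
\delta=2\sin\frac\Delta2\,,\qquad L=2\sin\frac\Lambda2\,,\qquad|z_0-\lambda|=2\sin\frac\Omega2\,.
\end{equation}

\begin{theorem}\label{thm1}
Let $z_0\in\T$ and $\delta=\dist(z_0,E)>0$. For each $n$, one of $h_n$, $h_{n+1}$ has no zero other than $\lambda$ in the open disk around $z_0$ with radius
\begin{equation}\label{rho}
\rho=R(\Delta,\Delta)\,.
\end{equation}
Let $L=\dist(\lambda,E)$. If $\Delta+\Lambda<\pi$, the same holds with radius
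\begin{equation}\label{rho1}
\rho'=R(\Delta,\Delta+2\Lambda)\,,
\end{equation}
and if $\Delta+\Lambda\geq\pi$, it holds with radius $\delta$.

The radius \eqref{rho} is the largest possible for every $\delta\in(0,2)$, and \eqref{rho1} is the largest possible for every $\delta$, $L$ with $\Delta+\Lambda<\pi$.
\end{theorem}

Lemma \ref{radiuslemma} gives the simple lower bounds
\begin{equation}
\rho\geq\frac{\delta^3}{4+2\sqrt{4-\delta^2}}\,,\qquad\rho'>\frac{\delta^2(\delta+2L)}{8}\,.
\end{equation}
So both radii in \eqref{wongradii} are always strictly improved, the second by a factor larger than $2+\delta/L$. By \eqref{Rbounds}, $\rho\sim\delta^3/8$ as $\delta\to0$, so Wong's first radius is correct to leading order for small gaps. At $\delta=\sqrt2$ it is $0.28\ldots$, whereas $\rho=2\sin(\pi/12)=0.51\ldots$. As $\delta\to2$ it tends to $2/3$, whereas $\rho\to2$.

The next result allows mass points near $z_0$ and takes the position of $\lambda$ into account.

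\begin{theorem}\label{thm2}
Let $z_0\in\T$, $0<\delta<2$, $0\leq L<2$ and $k\geq0$. Suppose that $B(z_0,\delta)$ contains at most $k$ points of $E$ and that $B(\lambda,L)$ contains no point of $E\setminus\{\lambda\}$.

If $\Omega\geq\Delta+\Lambda$, then for each $n$ one of $h_n$, $h_{n+1}$ has at most $k$ zeros in the open disk around $z_0$ with radius
\begin{equation}\label{rho2}
R(\Delta,\Omega+\Lambda)\,.
\end{equation}
If $\Omega<\Delta+\Lambda$, then every $h_n$ has at most $k$ zeros other than $\lambda$ in $B(z_0,\delta)$.
\end{theorem}

For an isolated point $z_0$ of $E$, take $k=1$ and $\delta=\dist(z_0,E\setminus\{z_0\})$. The supports of $\mu$ and $\nu$ have the same accumulation points, and their isolated points interlace \cite[Section 3.2]{simon}, so $\tilde\delta\leq\delta$. Hence \eqref{rho2}, which exceeds $\delta^2|z_0-\lambda|/8$, is larger than \eqref{wongtilde}. Unlike \eqref{wongtilde}, it does not depend on the mass at $z_0$.

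The same method describes every possible position of the two zeros. They cannot coincide, and by reflection we may assume that the zero of $h_{n+1}$ comes first as we move counterclockwise from $\lambda$.

\begin{theorem}\label{thm3}
Let $E\subset\T$ be an infinite closed set, and put
\[
E^\circ=\{\theta\in(0,2\pi):\lambda e^{i\theta}\in E\},\qquad g=\sup E^\circ\,.
\]
Let $n\geq2$ and $0<t<s<2\pi$, with $t,s\notin E^\circ$. There is a probability measure with support exactly $E$ for which
\[
h_{n+1}(\lambda e^{it})=h_n(\lambda e^{is})=0
\]
if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $E^\circ$ meets $(0,t)$ and $(s,2\pi)$;
\item[(b)] either $E^\circ$ meets $(t,s)$, or the gap $(a,b)$ of $E^\circ$ that contains $t$ and $s$ satisfies \eqref{criterion}.
\end{enumerate}
\end{theorem}

The criterion does not depend on $n$. For two points in one gap, it involves only three points of $E$.

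The radii cannot be enlarged even if one fixes the measure and asks only about large $n$, as in the setting of \cite{cmv1}.

\begin{theorem}\label{thm4}
Let $k\geq0$, $\Delta>0$, $\Lambda\geq0$ and $\Delta+\Lambda<\Omega\leq\pi$. Let $z_0=\lambda e^{i\Omega}$ and $\rho>R(\Delta,\Omega+\Lambda)$. There is a probability measure with the following properties. Its support is at distance $L$ from $\lambda$, and consists of $k$ points of $B(z_0,\delta)$ together with an infinite set at distance $\delta$ from $z_0$. For infinitely many $n$, both $h_n$ and $h_{n+1}$ have at least $k+1$ zeros other than $\lambda$ in $B(z_0,\rho)$. If $k\geq1$, one of the $k$ points may be taken to be $z_0$.
\end{theorem}

Finally, a common zero is not needed.

\begin{theorem}\label{thm5}
Let $P$, $Q$ be a $\lambda$-pair, let $z_0\in\T\setminus\{\lambda\}$, and let $0<\delta<2$. If $B(z_0,\delta)$ contains at most $k$ points of $E$, then one of $P$, $Q$ has at most $k$ zeros in the open disk around $z_0$ with radius $R(\Delta,\Omega)$.
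\end{theorem}

Any two paraorthogonal polynomials of degrees $n$ and $n+1$ are multiples of $\vp_n-\beta\vp_n^*$ and $z\vp_n-\beta'\vp_n^*$ with $\beta,\beta'\in\T$; see \cite[Section 2]{cmv1}. After rescaling they form a $\lambda$-pair with $\lambda=\beta'/\beta$. This point already appears in Simon's interlacing theorem \cite[Theorem 1.4]{simon1}.

Wong's polynomials of the second kind are
\[
s_n=\ol{\vp_n^*(\lambda)}\psi_n^*+\ol{\vp_n(\lambda)}\psi_n\,,
\]
where $\psi_n$ are the orthonormal polynomials of $\nu$. They are paraorthogonal for $\nu$, and $s_{n+1}-s_n=-(1-\ol\lambda z)\ol{\vp_n(\lambda)}\psi_n$ \cite[Section 4]{wong}. Thus they form a $\lambda$-pair for $\nu$. She proves that one of them has no zero in $B(z_0,\tilde\rho)$. Theorem \ref{thm5} replaces $\tilde\rho$ by a radius larger than $\tilde\delta^2|z_0-\lambda|/8$. For $\Omega>\Delta$, Theorem \ref{thm4} shows that $R(\Delta,\Omega)$ is optimal among all $\lambda$-pairs. We do not claim optimality for the particular family $s_n$.

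\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We prove the zero bounds here, and their optimality in Section \ref{optsec}. We use three lemmas.

\begin{lemma}\label{formlemma}
Let $q(x)=\sum_{j=1}^Nq_j|x_j|^2$ on $\mathbb{C}^N$, with $q_j$ real. Suppose that $q$ is positive definite on a subspace $V$ of $\{x:\sum x_j=0\}$ with $\dim V\geq N-1-k$, and that some $k+1$ of the $q_j$ are negative. Then the remaining $q_j$ are positive, and $\sum1/q_j<0$.
\end{lemma}

\begin{proof}
A subspace on which $q\leq0$ meets $V$ trivially, so its dimension is at most $k+1$. This proves the first claim.

The vector $x^0=(1/q_j)_j$ is $q$-orthogonal to $V$, so it is not in $V$. Also $q(x^0)=\sum1/q_j$. If this were nonnegative, then $q$ would be nonnegative on $V+\mathbb{C}x^0$, which has dimension at least $N-k$. That is impossible, because $q$ is negative definite on a subspace of dimension $k+1$.
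\end{proof}

In the next two lemmas we assume that
\begin{equation}\label{setting}
0\leq a<b\leq g\leq2\pi,\qquad E\cap(g,2\pi)=\emptyset,\qquad\#\bigl(E\cap(a,b)\bigr)\leq k\,.
\end{equation}
The zeros of $h_{n+1}$ are $0=t_0<t_1<\dots<t_n$, the weights $u_j$ are those of \eqref{partial}, and $c$ is given by \eqref{cdef}.

\begin{lemma}\label{gaplemma}
Suppose that $k+1$ of the $t_j$ lie in $(a,b)$. Then $c(t_j)>0$ for the remaining $j\geq1$. In particular, $(a,b)$ contains no other $t_j$. Moreover,
\begin{equation}\label{gapineq}
\sum_{j=1}^n\frac{u_j}{c(t_j)}<0\,.
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $f$ of degree at most $n-2$, let
\[
x_j=\frac{(\zeta_j-1)f(\zeta_j)}{h_{n+1}'(\zeta_j)}\,,\qquad1\leq j\leq n\,.
\]
These are all the residues of $(z-1)f/h_{n+1}$, which is $O(z^{-2})$ at infinity. Hence $\sum x_j=0$. The map $f\mapsto x$ is linear and injective.

The function $T(\theta)=S(\theta)c(\theta)|f(e^{i\theta})|^2$ is a trigonometric polynomial of degree at most $n$, and it vanishes at $t_0$. By \eqref{quad}, \eqref{deriv} and $|\zeta_j-1|=2S(t_j)$,
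\begin{equation}\label{form}
\int T\,d\mu=\frac{|C|^2}{4}\sum_{j=1}^n\frac{c(t_j)}{u_j}\,|x_j|^2\,.
\end{equation}
We have $S(\theta)c(\theta)\geq0$ on $[0,a]\cup[b,g]$. If $f\neq0$ vanishes on $E\cap(a,b)$, then $T\geq0$ on $E$. Since $T$ has finitely many zeros and $E$ is infinite, \eqref{form} is then positive. The polynomials that vanish on $E\cap(a,b)$ form a space of dimension at least $n-1-k$. As $c<0$ on $(a,b)$, Lemma \ref{formlemma} applies with $N=n$ and $q_j=c(t_j)/u_j$.
\end{proof}

\begin{lemma}\label{keylemma}
Suppose that $k+1$ of the $t_j$ lie in $(a,b)$, and that $h_n$ has a zero $s\in(a,b)$ to the right of all of them. Then $(t,s)$ is admissible for one of these $k+1$ points $t$.
\end{lemma}

\begin{proof}
Put $m_j=u_j/S(t_j-s)$ for $j\geq1$. By \eqref{partial} and \eqref{gapineq},
\[
\sum_jm_j=0,\qquad\sum_jm_jF_s(t_j)<0\,.
\]
The sign of $m_j$ is that of $t_j-s$. So the nodes on the two sides of $s$ carry the same positive total weight $\sum|m_j|$, and the weighted average of $F_s$ is smaller on the right than on the left. Hence there are nodes $t<s<y$ with $F_s(y)<F_s(t)$.

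The node $y$ is not one of the $k+1$ given ones, so $c(y)>0$ by Lemma \ref{gaplemma}. Thus $y\in(b,g)$ and $F_s(y)>0$. It follows that $F_s(t)>0$, so $c(t)<0$, and $t$ is one of the $k+1$ given nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $\Omega<\Delta+\Lambda$, the arcs cut from $\T$ by $B(z_0,\delta)$ and $B(\lambda,L)$ together form an open arc that contains $\lambda$ and at most $k$ points of $E\setminus\{\lambda\}$. Property 1 of Section \ref{propsec} gives the claim.

Now let $\Omega\geq\Delta+\Lambda$. Then $\Delta+\Lambda<\pi$, for otherwise $E$ would be finite. So $\Omega+\Lambda<2\pi-\Delta$, and $r_0=r_*(\Delta,\Omega+\Lambda)$ is defined. Write $z_0=e^{i\theta_0}$, where $\theta_0$ is $\Omega$ or $2\pi-\Omega$. Condition \eqref{setting} holds with
\[
a=\theta_0-\Delta,\qquad b=\theta_0+\Delta,\qquad g=2\pi-\Lambda\,.
\]

Suppose that $h_n$ and $h_{n+1}$ each have at least $k+1$ zeros in $J=(\theta_0-r_0,\theta_0+r_0)$. By Lemma \ref{gaplemma}, $h_{n+1}$ has exactly $k+1$ zeros in $(a,b)$. By interlacing, only $k$ zeros of $h_n$ lie between them. Hence some zero $s\in J$ of $h_n$ lies on one side of them all. Reflecting if necessary, we may assume that it lies on the right.

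Lemma \ref{keylemma} gives $t\in J$ such that $(t,s)$ is admissible. In particular $b<g$, so $\Theta=\theta_0+\Lambda$ is less than $2\pi-\Delta$. Choose $r<r_0$ with $\theta_0-r\leq t<s\leq\theta_0+r$. By parts (ii) and (iii) of Lemma \ref{admlemma},
\[
r>r_*(\Delta,\Theta)\geq r_*(\Delta,\Omega+\Lambda)=r_0\,,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{thm1}]
Apply Theorem \ref{thm2} with $k=0$. If $\Omega<\Delta+\Lambda$, the radius $\delta$ works, and it exceeds $\rho$ and $\rho'$. Otherwise $\Delta+\Lambda<\pi$, as we saw above, and
\[
R(\Delta,\Omega+\Lambda)\geq R(\Delta,\Delta+2\Lambda)\geq R(\Delta,\Delta)\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The first lemma constructs measures with three atoms. The second raises the degree and fills out the support. It uses the fact that atoms of dominant mass attract one zero each, a device that Simon and Totik \cite{st} used for the orthogonal polynomials themselves.

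\begin{lemma}\label{threelemma}
Let $0<e_1<t<e_2<y<e_3<2\pi$, and define $c$ and $F_s$ by \eqref{cdef} with $(a,b,g)=(e_1,e_2,e_3)$. Let $\sigma=\sigma_{t,y}$ be the measure with the three masses
\begin{equation}
\sigma(\{e_l\})=\frac{-1}{S(e_l)S(e_l-t)S(e_l-y)c'(e_l)}\,,\qquad l=1,2,3\,.
\end{equation}
These masses are positive, and for real $x$,
\begin{equation}\label{threeformulas}
\hat p_2(x;\sigma)=\frac{S(t-x)S(y-x)}{S(t)S(y)}\,,\qquad\hat p_1(x;\sigma)=M\bigl(F_x(y)-F_x(t)\bigr),
\end{equation}
where $M>0$ does not depend on $x$.
\end{lemma}

\begin{proof}
The signs of $c'(e_l)$ are $-,+,-$, and those of $S(e_l-t)S(e_l-y)$ are $+,-,+$. So the masses are positive.

If a $2\pi$-periodic meromorphic function tends to $0$ as $|\operatorname{Im}\theta|\to\infty$, its residues in a period strip sum to zero. Applied to $e^{\pm i\theta/2}/c(\theta)$, this gives
\[
\int S(\theta-t)S(\theta-y)S(\theta)e^{\pm i\theta/2}\,d\sigma(\theta)=0\,.
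\]
By \eqref{orth}, the first formula follows.

Applied to $S(\theta-x)/[S(\theta-t)S(\theta-y)c(\theta)]$, it gives
\[
I(x):=\int S(\theta-x)S(\theta)\,d\sigma(\theta)=\frac{2\bigl(F_x(y)-F_x(t)\bigr)}{S(y-t)}\,.
\]
The function $I$ is a linear combination of $e^{\pm ix/2}$, and $I(0)>0$. Also $\int I(x)S(x)\,d\sigma(x)=0$, because $S(\theta-x)$ is antisymmetric in $\theta$ and $x$. So $\hat p_1=I/I(0)$ by \eqref{orth}.
\end{proof}

\begin{lemma}\label{heavylemma}
Let $\sigma$ be a measure on three fixed points of $\T\setminus\{1\}$. Let $\mu_0$ be a measure supported on exactly $m\geq0$ other points $z_1,\dots,z_m\neq1$, and let $\mu_1$ be a finite positive measure, possibly zero. Put
\[
\Pi(z)=\prod_{l=1}^m\frac{z-z_l}{1-z_l}\,,\qquad\mu_\eps=\mu_0+\eps|\Pi|^{-2}\sigma+\eps^2\mu_1\,.
\]
Then for $j=1,2$,
\[
p_{m+j}(\,\cdot\,;\mu_\eps)\to\Pi\,p_j(\,\cdot\,;\sigma)\quad\text{as }\eps\downarrow0,
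\]
uniformly when the masses of $\sigma$ range over a compact subset of $(0,\infty)^3$.
\end{lemma}

\begin{proof}
Take sequences $\eps_l\downarrow0$ and $\sigma_l\to\sigma$, where $\sigma$ has three positive masses. Let $f_l$ be the corresponding minimizers of degree at most $m+j$. Comparison with the competitor $\Pi\,p_j(\,\cdot\,;\sigma)$ gives
\[
\frac1{\eps_l}\int|f_l|^2d\mu_0+\int|f_l/\Pi|^2d\sigma_l\leq\int|p_j(\,\cdot\,;\sigma)|^2d\sigma_l+O(\eps_l)\,.
\]
So the $f_l$ are bounded at $m+3$ points, and hence have bounded coefficients. Any subsequential limit vanishes at $z_1,\dots,z_m$. It therefore equals $\Pi f$, where $\deg f\leq j$, $f(1)=1$ and $\int|f|^2d\sigma\leq\int|p_j(\,\cdot\,;\sigma)|^2d\sigma$. By uniqueness of the minimizer, $f=p_j(\,\cdot\,;\sigma)$. Uniformity follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that the measure exists. Both polynomials vanish at $\lambda$, so (a) follows from property 1. If $t$ and $s$ lie in one gap $(a,b)$, then $b\leq g$, and \eqref{setting} holds with $k=0$. By Lemma \ref{keylemma} the pair $(t,s)$ is admissible, and Lemma \ref{admlemma}(i) gives \eqref{criterion}.

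Conversely, assume (a) and (b). We first find $e_1,e_2,e_3\in E^\circ$ and $y_0,y_1$ such that
\begin{equation}\label{crossing}
e_1<t<e_2<y_0<y_1<e_3,\qquad F_s(y_0)<F_s(t)<F_s(y_1),
\end{equation}
where $F_s$ is formed with $(e_1,e_2,e_3)$.

If $E^\circ$ meets $(t,s)$, choose $e_1<t<e_2<s<e_3$ and $y_0=s$. Then $F_s(y_0)=0<F_s(t)$. Otherwise $(t,s)$ is admissible for $(a,b,g)$. Take $e_1=a$, $e_2=b$, and $y_0$ as in \eqref{admissible}. The inequality there is strict, so it persists when $g$ is replaced by a point $e_3\in E^\circ$ that is equal or close enough to $g$. In both cases $F_s(y)\to+\infty$ as $y\uparrow e_3$, which provides $y_1$.

Choose $\eta>0$ so small that \eqref{crossing} holds with $t$ replaced by any $t'\in[t-\eta,t+\eta]$. For $(t',y)$ in the rectangle $[t-\eta,t+\eta]\times[y_0,y_1]$, consider the measure $\sigma_{t',y}$. By \eqref{threeformulas}, $\hat p_2(t;\sigma_{t',y})$ is negative on the side $t'=t-\eta$ and positive on the side $t'=t+\eta$. Likewise $\hat p_1(s;\sigma_{t',y})$ is negative on the side $y=y_0$ and positive on the side $y=y_1$.

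Let $\mu_0$ have $m=n-2$ atoms in $E^\circ\setminus\{e_1,e_2,e_3\}$, and let $\mu_1$ have support $E$. Form $\mu_\eps$ from $\sigma_{t',y}$ as in Lemma \ref{heavylemma}. Its support is $E$. The function $e^{-im\theta/2}\Pi(e^{i\theta})$ is real, and it is nonzero at $t$ and $s$. So for small $\eps$, the continuous real functions
\[
(t',y)\mapsto\hat p_n(t;\mu_\eps),\qquad(t',y)\mapsto\hat p_{n-1}(s;\mu_\eps)
\]
each have strict and opposite signs on their respective pair of sides. By the Poincar\'e--Miranda theorem they have a common zero in the rectangle. After normalization, the corresponding $\mu_\eps$ is the required measure.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{optsec}

\begin{proof}
Put $a=\Omega-\Delta$, $b=\Omega+\Delta$, $g=2\pi-\Lambda$ and $E_0=[\Lambda,a]\cup[b,g]$. Both intervals have positive length. Choose $r$ with
\[
r_*(\Delta,\Omega+\Lambda)<r<\Delta,\qquad2S(r)<\rho\,,
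\]
and put $t=\Omega-r$ and $s=\Omega+r$. Let $x_1,\dots,x_k$ be any distinct points of $(t,s)$. We construct a measure with support $E_0\cup\{x_1,\dots,x_k\}$.

By Lemma \ref{admlemma}(iii), $(t,s)$ is admissible for $(a,b,g)$. It is therefore admissible for every nearby triple $(e_1,e_2,e_3)$ in $E_0\setminus\{1\}$. For such a triple, $F_s\to+\infty$ at $e_3$, so some $y\in(e_2,e_3)$ satisfies $F_s(y)=F_s(t)$. Lemma \ref{threelemma} then gives a measure $\sigma$ on $E_0\setminus\{1\}$ with three atoms such that
\begin{equation}\label{sigmazeros}
\hat p_2(t;\sigma)=\hat p_1(s;\sigma)=0\,.
\end{equation}
Its atoms can be chosen to avoid any given finite set.

Fix a sequence that is dense in $E_0\setminus\{1\}$. We define increasing measures $\omega_l$ of finite support, integers $n_l$ and numbers $\eps_l>0$ by induction. Let $\omega_0$ have unit masses at $x_1,\dots,x_k$.

Given $\omega_{l-1}$, add a small mass at the $l$th point of the dense sequence. Call the result $\mu_0$, let $m$ be the number of its atoms, and put $n_l=m+2$. Choose $\sigma$ as in \eqref{sigmazeros}, avoiding these atoms. In the notation of Lemma \ref{heavylemma}, put
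\[
\omega_l=\mu_0+\eps|\Pi|^{-2}\sigma\,.
\]
Each of $\Pi\,p_1(\,\cdot\,;\sigma)$ and $\Pi\,p_2(\,\cdot\,;\sigma)$ has at least $k+1$ distinct zeros in $B(z_0,\rho)$. By Lemma \ref{heavylemma} and Hurwitz's theorem, for small $\eps$ both $p_{n_l-1}(\,\cdot\,;\omega_l)$ and $p_{n_l}(\,\cdot\,;\omega_l)$ have at least $k+1$ zeros in that disk. Since $\omega_l$ has $n_l+1$ atoms, these polynomials depend continuously on the measure. So there is $\eps_l>0$ such that the property survives the addition to $\omega_l$ of any positive measure of mass at most $\eps_l$.

We take the masses added at step $l$ to have total at most
\[
2^{-l}\min(1,\eps_1,\dots,\eps_{l-1})\,.
\]
Then $\omega_l$ increases to a finite measure $\mu$ with the required support, and $\mu-\omega_l$ has mass at most $\eps_l$. After normalization, $\mu$ has the stated property for every $n=n_l$, and $n_l\to\infty$.
\end{proof}

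\begin{proof}[Proof of the optimality in Theorem \ref{thm1}]
Let $\Delta+\Lambda<\pi$. Any radius larger than $R(\Delta,\Delta+2\Lambda)$ is also larger than $R(\Delta,\Omega+\Lambda)$ when $\Omega$ is slightly larger than $\Delta+\Lambda$, by continuity. Theorem \ref{thm4} with $k=0$ shows that this radius fails. The case $\Lambda=0$ gives the optimality of \eqref{rho}.
\end{proof}

\section{Proof of Theorem \ref{thm5}}\label{lastsec}

\begin{proof}
Write $z_0=e^{i\theta_0}$, where $\theta_0$ is $\Omega$ or $2\pi-\Omega$. Put $r_0=r_*(\Delta,\Omega)$ and $J=(\theta_0-r_0,\theta_0+r_0)$. Since $r_0<\Omega$, we have $J\subset(0,2\pi)$. Let $a=\theta_0-\Delta$, $b=\theta_0+\Delta$ and $g=2\pi$. The arc $(a,b)$ may now contain $\lambda$. The periodic function $D$ is positive exactly on this arc, and $c=-DS$.

Suppose that $P$ and $Q$ each have at least $k+1$ zeros in $J$. For $\deg f\leq n-1$, the numbers $x_j=f(\zeta_j)/Q'(\zeta_j)$, $0\leq j\leq n$, have sum zero. By \eqref{quad} and \eqref{deriv},
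\[
-\int D|f|^2d\mu=-|C|^2\sum_{j=0}^n\frac{D(t_j)}{v_j}\,|x_j|^2\,.
\]
The left side is positive for all nonzero $f$ that vanish at the points of $E$ in the arc. The polynomials vanishing there form a space of dimension at least $n-k$. Lemma \ref{formlemma}, with $N=n+1$, shows that exactly $k+1$ zeros of $Q$ lie in $J$, that $D(t_j)<0$ at all the others, and that $-\sum v_j/D(t_j)<0$. A node at $0$ contributes a positive term to this last expression, so
\[
\sum_{t_j\neq0}\frac{u_j}{c(t_j)}<0\,.
\]

By interlacing and reflection, we may assume that $P$ has a zero $s\in J$ to the right of the $k+1$ zeros of $Q$ in $J$. The averaging argument of Lemma \ref{keylemma} gives zeros $t<s<y<2\pi$ of $Q$ with $t\in J$, $D(y)<0$ and $F_s(y)<F_s(t)$. Since $D(y)<0$, we have $b<y<\min(2\pi,a+2\pi)=g'$. Hence $\theta_0<2\pi-\Delta$, and $(t,s)$ is admissible.

Choose $r<r_0$ with $\theta_0-r\leq t<s\leq\theta_0+r$. Parts (ii) and (iii) of Lemma \ref{admlemma}, with $\Theta=\theta_0\geq\Omega$, give $r>r_*(\Delta,\theta_0)\geq r_0$, a contradiction.
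\end{proof}

\end{document}
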